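\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bH{\mathbb{H}}
\def\bE{\mathbb{E}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\vu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\vA{\mathbf{A}}
\def\vY{\mathbf{Y}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Equations and systems of $p$-Laplace type]{Parabolic equations and elliptic systems of $p$-Laplace type with variably partially BMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
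We prove $L_q$ gradient estimates, for all $q>p>2d/(d+2)$, for degenerate and singular parabolic equations of $p$-Laplace type whose coefficients are merely measurable in one spatial direction, which may vary with the location and the scale. We also show that this theory fails for systems, for every $p\ne2$ and every $q>p$, in suitable dimensions. In the examples the coefficients depend on one variable, and each layer carries the standard $p$-Laplace system up to linear changes of variables. For large $p$ it is enough to change the independent variables. These results respond to a question of Dong and Kim, who established the theory for all linear systems. As an application, we construct a two-valued stationary ergodic scalar coefficient $a$ for which the system $\Div(a(x)|D\vu|^{p-2}D\vu)=0$ has no large-scale Lipschitz estimate.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study whether the Sobolev space theory for \emph{variably partially BMO} coefficients extends from linear operators to operators of $p$-Laplace type. On each small cylinder such coefficients are close in the mean to a \emph{laminate}, that is, to a measurable function of one curvilinear coordinate. We prove that the theory extends to scalar parabolic equations, and that it does not extend to systems.

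The linear theory is well understood. Chipot, Kinderlehrer, and Vergara-Caffarelli \cite{CKC} showed that solutions of linear laminate systems are Lipschitz continuous; see also Li and Nirenberg \cite{LiNi}. Coefficients which are measurable in one direction and have small mean oscillations in the others were introduced by Kim and Krylov \cite{KK}, and Krylov \cite{Kr} allowed the direction to vary. Divergence form equations were treated in \cite{DK10,BW}. Dong and Kim \cite{DK11} then obtained the $L_q$ theory, for all $q\in(1,\infty)$, for fully coupled parabolic and elliptic systems with variably partially BMO coefficients. In \cite[Remark 2.8]{DK11} they asked whether it can be carried over to quasilinear equations and systems, such as the $p$-Laplace type problems of Acerbi and Mingione \cite{AcMi}.

The nonlinear $L_q$ theory rests on the gradient bounds of Uhlenbeck \cite{Uh} and DiBenedetto and Friedman \cite{DF}. It was developed for elliptic problems in \cite{Iw,DM,KZ} and for parabolic ones in \cite{AcMi}; see \cite{Bo,ABDM} for later work. In these papers the coefficients are constant or have small mean oscillations in all the spatial variables. Scalar nonlinear equations which are measurable in one direction were treated by Byun and Y. Kim \cite{BK} (elliptic, $p=2$), Y. Kim \cite{YK} (elliptic, $p$-growth), and Y. Kim and Ryu \cite{KR} (parabolic, $p=2$). To our knowledge, neither parabolic equations nor systems have been treated when $p\ne2$.

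Our first result, Theorem \ref{thmCZ}, covers scalar parabolic equations of general structure in the whole range of exponents of \cite{AcMi}. Its main ingredient is a Lipschitz estimate for laminates, Theorem \ref{thmLip}. As in \cite{CKC,DK11}, we work with the tangential derivatives and the flux $U$ across the layers. The obstacle is that the estimate of $U$ in \cite{DK11} goes through an estimate of $u_t$, and the equation for $u_t$ is degenerate or singular where $Du$ vanishes. We use $u_t$ only for an auxiliary uniformly parabolic equation. Once the tangential derivatives are known to be small, we pass to the first scale at which the average of $|U|$ reaches a fixed level. Near that scale the solution is almost one-dimensional, and the Krylov--Safonov estimate shows that $U$ is almost constant. From there on the mean oscillation of $U$ decays geometrically, so $U$ cannot grow much further. The separation into a degenerate and a nondegenerate regime follows the idea of \cite{DF}.

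Our second result, Theorem \ref{thmSys}, concerns the Euler--Lagrange system of the $p$-energy $\int(g^{\alpha\beta}h_{ij}D_\alpha u^iD_\beta u^j)^{p/2}\,dx$ with $g=g(x_1)$ and $h=h(x_1)$. The $L_q$ estimate holds for all $q>p$ if $p=2$, by \cite{DK11}, and if $g,h$ are constant, by \cite{DM}. We show that for $p\neq2$ it can fail at any prescribed $q>p$. The layers are rotated copies of one material, and their average is a convex functional with a singular homogeneous minimizer. Equivariant singular minimizers go back to Ne\v{c}as \cite{Ne} and \v{S}ver\'ak and Yan \cite{SY}, and cones over Hopf maps to Lawson and Osserman \cite{LO}. In \cite{Ne,SY} the integrand is designed to fit the singular map. Here it has to be an average of integrands to each of which Uhlenbeck's theorem applies.

The paper is organized in the following way. Section \ref{secMain} contains the notation and the main results. We prove the Lipschitz estimate in Section \ref{secLip} and the $L_q$ estimate in Section \ref{secCZ}. Section \ref{secSys} is devoted to systems. In Section \ref{secApp} we give an application to the homogenization of isotropic materials.

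\section{Notation and main results}\label{secMain}

We consider the scalar parabolic equation
\begin{equation}\label{par}
u_t=\Div\va(t,x,Du)+\Div(|F|^{p-2}F)
\end{equation}
and, for $\vu=(u^1,\dots,u^m)$, the elliptic system
\begin{equation}\label{sys}
\Div\vA_{g(x_1),h(x_1)}(D\vu)=\Div(|F|^{p-2}F).
\end{equation}
Here, for symmetric nonnegative matrices $g$ and $h$ of sizes $d$ and $m$,
$$
\cW_{g,h}(P)=|h^{1/2}Pg^{1/2}|^p,\qquad \vA_{g,h}=p^{-1}D_P\cW_{g,h},\qquad P\in\bR^{m\times d},
$$
and $|\cdot|$ is the Euclidean norm.

\subsection{Notation and function spaces}
Let $d\ge2$, $x=(x_1,x')\in\bR^d$, and $p'=p/(p-1)$. The average of $f$ over a set $Q$ is $(f)_Q$. For $z=(t,x)$ we set
$$
Q_r(z)=(t-r^2,t)\times B_r(x),\qquad
C^\lambda_r(z)=(t-\lambda^{2-p}r^2,t+\lambda^{2-p}r^2)\times B_r(x).
$$
We omit $z$ when $z=0$ and $\lambda$ when $\lambda=1$. Weak solutions in $(S,T)\times\Omega$ belong to $C([S,T];L_2(\Omega))\cap L_p((S,T);W^1_p(\Omega))$. For parabolic equations we always assume $p>2d/(d+2)$, so that
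$$
\kappa:=\min\Big\{2,\ \frac{p(d+2)-2d}2\Big\}>0.
$$

\subsection{Main results}
We assume that $\va=(a^1,\dots,a^d)$ is measurable in $(t,x)$ and that, for some $\delta\in(0,1]$ and $\mu\in[0,1]$ and all $\xi,\zeta\in\bR^d$,
\begin{equation}\label{struct}
\begin{gathered}
\va(t,x,0)=0,\qquad |\va(t,x,\xi)-\va(t,x,\zeta)|\le\delta^{-1}(\mu+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|,\\
(\va(t,x,\xi)-\va(t,x,\zeta))\cdot(\xi-\zeta)\ge\delta(\mu+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2.
\end{gathered}
\end{equation}
Let $\cA$ be the set of such fields of the form $\bar\va(x_1,\xi)$. Let $\Psi$ be the set of $C^{1,1}$ diffeomorphisms $\psi$ of $\bR^d$ such that the first and second derivatives of $\psi$ and $\psi^{-1}$ are bounded in norm by $\delta^{-1}$. The following is the nonlinear form of the assumption in \cite{DK11}. As in \cite{AcMi}, the height of a cylinder is not tied to its radius.

\begin{assumption}[$\gamma$]\label{assump}
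There is $R_0\in(0,1]$ such that for every $Q=(t_0-\tau,t_0+\tau)\times B_r(x_0)\subset C_2$ with $r,\sqrt\tau\le R_0$ there are $\bar\va\in\cA$ and $\psi\in\Psi$ satisfying
$$
(\vartheta)_Q\le\gamma,\qquad\text{where}\quad
\vartheta(t,x)=\sup_{\xi\ne0}\frac{|\va(t,x,\xi)-\bar\va(\psi_1(x),\xi)|}{(\mu+|\xi|)^{p-1}}.
$$
\end{assumption}

\begin{theorem}\label{thmCZ}
Let $2d/(d+2)<p<q<\infty$. There is $\gamma=\gamma(d,p,q,\delta)>0$ such that the following holds under Assumption \ref{assump} $(\gamma)$. If $u$ is a weak solution of \eqref{par} in $C_2$ and $F\in L_q(C_2)$, then $Du\in L_q(C_1)$ and
$$
\int_{C_1}|Du|^q\le N\Big(1+\int_{C_2}(|Du|^p+|F|^p)\Big)^{1+(q-p)/\kappa}+N\int_{C_2}|F|^q,
$$
where $N=N(d,p,q,\delta,R_0)$.
\end{theorem}

For laminates we obtain a bound on the gradient.

\begin{theorem}\label{thmLip}
Let $p>2d/(d+2)$, $\va\in\cA$, and let $u$ be a weak solution of
\begin{equation}\label{lam}
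u_t=\Div\va(x_1,Du)
\end{equation}
in $Q_2$. Then, with $N=N(d,p,\delta)$,
\begin{equation}\label{lip}
\|Du\|_{L_\infty(Q_1)}\le N\Big(1+\int_{Q_2}|Du|^p\Big)^{1/\kappa}.
\end{equation}
\end{theorem}

Both theorems fail for systems, already for time-independent solutions.

\begin{theorem}\label{thmSys}
(i) Let $p\in(1,\infty)$, $p\ne2$, and $q\in(p,\infty)$. There are $d$ and $m$ for which the following assertions hold.
\begin{enumerate}
\item[(a)] There are bounded, measurable, uniformly positive definite $g(x_1)$, $h(x_1)$, a field $F\in L_q(B_1)$, and a solution $\vu\in W^1_p(B_1)$ of \eqref{sys} such that $D\vu\notin L_q(B_r)$ for every $r\in(0,1)$.
\item[(b)] There are such $g,h$ which are periodic, and solutions of
$$
\Div\vA_{g(x_1/\eps),h(x_1/\eps)}(D\vv_\eps)=0\quad\text{in }B_1,
$$
which converge in $W^1_p(B_1)$ as $\eps\to0$, while $\|D\vv_\eps\|_{L_q(B_{1/2})}\to\infty$.
\end{enumerate}
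In addition, $\|\vv_\eps\|_{L_\infty(B_{1/2})}\to\infty$.

(ii) Let $p\ge64$, $d=9$, and $m=5$. For all sufficiently large $q$, assertions (a) and (b) hold with $h\equiv I$.
\end{theorem}

\begin{remark}
In (ii) the system is invariant under rotations of the target, and the same scalar operator acts on all components of $\vu$. We do not settle the subclass in which both $g$ and $h$ are scalar. Thus the Lipschitz estimate for the system $\Div(a(x_1)|D\vu|^{p-2}D\vu)=0$ is left open. Scalar coefficients depending on all the variables are considered in Section \ref{secApp}.
\end{remark}

\begin{remark}
The survey \cite{Do} lists as open the $W^2_q$ theory for linear systems in non-divergence form with partially VMO coefficients. The a priori estimate fails there too. Let $d=2$, $m=3$, and $e=(\cos x_1,\sin x_1,0)$. Let $A^{11}(x_1)$ and $A^{22}(x_1)$ fix the vector $D_1e$ and act on the plane with basis $e,e_3$ by the positive definite matrices
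$$
\begin{pmatrix}1&-2\\-2&5\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}2&-3\\-3&5\end{pmatrix}.
$$
Then $\vu=(e+e_3)\cos x_2$ solves $A^{11}D_{11}\vu+A^{22}D_{22}\vu=0$. For a cutoff function $\zeta$, the $L_q$ norm of the Hessian of $\vu_k=\zeta(x)\vu(kx)$ is of order $k^2$, while $\vu_k=O(1)$ and $A^{11}(kx_1)D_{11}\vu_k+A^{22}(kx_1)D_{22}\vu_k=O(k)$.
\end{remark}

\section{Gradient estimates for laminates}\label{secLip}

In this section we prove Theorem \ref{thmLip}. Unless we say otherwise, $N=N(d,p,\delta)$. We often use the scaling
\begin{equation}\label{scale}
\begin{aligned}
\tilde u(t,x)&=(\lambda r)^{-1}u(t_0+\lambda^{2-p}r^2t,x_0+rx),\\
\tilde\va(t,x,\xi)&=\lambda^{1-p}\va(t_0+\lambda^{2-p}r^2t,x_0+rx,\lambda\xi),
\end{aligned}
\end{equation}
where $r>0$ and $\lambda\ge1$. It preserves \eqref{par} and \eqref{struct}, with $F/\lambda$ and $\mu/\lambda$ in place of $F$ and $\mu$. For the De Giorgi--Nash--Moser and Krylov--Safonov estimates we refer to \cite[Chapters VI, VII]{Li}. We begin with a standard comparison estimate, which we also use in one space dimension.

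\begin{lemma}\label{lemComp}
Let $Q$ be a bounded cylinder, $\|Du\|_{L_p(Q)}\le M$, and
$$
u_t=\Div(\va(t,x,Du)+G)+f\quad\text{in }Q,\qquad \eps:=\|G\|_{L_{p'}(Q)}+\|f\|_{L_{p'}(Q)}\le1.
$$
Let $v$ solve $v_t=\Div\va(t,x,Dv)$ in $Q$ with $v=u$ on the parabolic boundary. Then
$$
\|Du-Dv\|_{L_p(Q)}\le N(d,p,\delta,M,Q)\,\eps^{\min\{1,1/(p-1)\}}.
$$
\end{lemma}

\begin{proof}
The difference $v-u$ exists by the theory of monotone operators. Put $X=\|Du-Dv\|_{L_p}$. Testing with $u-v$ and using Poincar\'e's inequality, we get
$$
\int_Q(\mu+|Du|+|Dv|)^{p-2}|Du-Dv|^2\le N\eps X.
$$
Hence $X^p\le N\eps X$ if $p\ge2$. If $p<2$, H\"older's inequality gives $X^2\le N\eps X(1+X)^{2-p}$. The assertion follows in both cases.
\end{proof}

The next lemma treats $p=2$. It is a nonlinear version of the estimates in \cite[Section 3]{DK11}; compare \cite{KR}.

\begin{lemma}\label{lemTwo}
Let $\vb(x_1,\xi)$ satisfy \eqref{struct} with $p=2$, and let $v_t=\Div\vb(x_1,Dv)$ in $Q_1$. Put $V=(b^1(x_1,Dv),D_{x'}v)$. There are $\alpha\in(0,1)$ and $N$, depending only on $d$ and $\delta$, such that
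$$
\big(|V-(V)_{Q_r}|^2\big)_{Q_r}\le Nr^{2\alpha}(|Dv|^2)_{Q_1},\qquad 0<r\le1/8.
$$
\end{lemma}

\begin{proof}
We may assume $(|Dv|^2)_{Q_1}=1$. Every difference quotient $w$ of $v$ in $t$ or $x'$ solves a linear, uniformly parabolic scalar equation in divergence form. Let $\zeta$ be a cutoff function which equals one on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. Caccioppoli's inequality with the cutoff $\zeta^2$ gives $\|\zeta^2Dw\|_{L_2}\le N\|\zeta w\|_{L_2}$. If $w$ is a backward quotient in $t$, then $w=\Div\bar\vb$, where $\bar\vb$ is a Steklov average of $\vb(x_1,Dv)$. Therefore
$$
\|\zeta w\|_{L_2}^2=-\int\bar\vb\cdot(\zeta^2Dw+2\zeta wD\zeta)\le N\|\zeta w\|_{L_2}.
$$
Thus $v_t$ and $D_{x'}v$ are bounded in $L_2(Q_{1/2})$. By the De Giorgi--Nash--Moser theorem they are bounded in a parabolic H\"older space $C^\alpha(Q_{1/4})$. Caccioppoli's inequality now yields
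$$
(|DD_{x'}v|^2)_{Q_r}\le Nr^{2\alpha-2},\qquad(|Dv_t|^2)_{Q_r}\le Nr^{-2}.
$$
Since $\vb$ does not depend on $(t,x')$ and $D_1(b^1)=v_t-\sum_{i\ge2}D_i(b^i)$, we have $|DV|\le N(|DD_{x'}v|+|v_t|)$ and $|V_t|\le N|Dv_t|$. By Poincar\'e's inequality, the quantity to be estimated is at most $Nr^2(|DV|^2)_{Q_r}+Nr^4(|V_t|^2)_{Q_r}\le Nr^{2\alpha}$.
\end{proof}

We return to general $p$. Call $\va\in\cA$ \emph{regular} if it is smooth, $\mu>0$, and $|D_{x_1}\va|\le C(1+|\xi|)^{p-1}$ for some $C$. Weak solutions of \eqref{lam} then have locally bounded gradients (see \cite[Chapter VIII]{DB}), and hence are smooth by the theory of uniformly parabolic equations. We call them \emph{regular solutions}. Their smoothness is used only qualitatively.

By \eqref{struct}, the map $T_{x_1}(\xi)=(a^1(x_1,\xi),\xi')$ is a bijection of $\bR^d$. From
$$
\delta(\mu+|\xi|)^{p-2}|\xi|^2\le\va\cdot\xi\le|a^1||\xi|+\delta^{-1}(\mu+|\xi|)^{p-2}|\xi||\xi'|
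$$
we see that either $|\xi|\le N|\xi'|$ or $(\mu+|\xi|)^{p-2}|\xi|\le N|a^1|$. Consequently,
\begin{equation}\label{T}
N^{-1}\min\{|\xi|,|\xi|^{p-1}\}\le|T_{x_1}(\xi)|\le N\max\{|\xi|,|\xi|^{p-1}\}.
\end{equation}
For a solution $u$ of \eqref{lam} we write
$$
U=a^1(x_1,Du),\qquad V=(U,D_{x'}u).
$$

\begin{lemma}\label{lemFlat}
For every $\theta>0$ there are $\eps_1>0$ and $N$, depending only on $d,p,\delta,\theta$, with the following property. Let $u$ be a regular solution in a neighborhood of $\overline{Q}_1$ with $|Du|\le1$ in $Q_1$. If $c\in\bR^d$, $|c|\ge\theta$, and $E:=(|V-c|^2)_{Q_1}\le\eps_1$, then $|V(0)-c|\le NE^{1/2}$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\theta$. At first we assume only $|c|\ge\theta/2$ and $E\le1$, so that $|c|\le N$. Let $\ell(x)$ be a function with $D\ell=T_{x_1}^{-1}(c)$. It is a stationary solution of \eqref{lam}, and $2\rho\le|D\ell|\le N$ by \eqref{T}, where $\rho=\rho(d,p,\delta,\theta)>0$. The function $w=u-\ell$ solves
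$$
w_t=\Div\vb(x_1,Dw),\qquad\vb(x_1,\xi):=\va(x_1,D\ell+\xi)-\va(x_1,D\ell).
$$
Since $2\rho\le\mu+|Du|+|D\ell|\le N$, condition \eqref{struct} gives
$$
\vb(x_1,Dw)\cdot Dw\ge N^{-1}|Dw|^2,\qquad|\vb(x_1,Dw)|\le N|Dw|.
$$
As $V-c=(b^1(x_1,Dw),D_{x'}w)$, it follows that $|Dw|\le N|V-c|$. By the higher integrability theorem for equations with this quadratic structure \cite{GS}, there is $s>2$ such that $\int_{Q_{1/2}}|Dw|^s\le NE^{s/2}$.

On $\overline B_\rho$ the field $\vb(x_1,\cdot)$ is Lipschitz and strongly monotone. Let $\pi$ be the nearest point projection onto this ball and set
$$
\hat\vb(x_1,\xi)=\vb(x_1,\pi\xi)+\Lambda(\xi-\pi\xi).
$$
Write $\xi-\zeta=X+Y$ with $X=\pi\xi-\pi\zeta$. Then $X\cdot Y\ge0$, so
$$
(\hat\vb(x_1,\xi)-\hat\vb(x_1,\zeta))\cdot(\xi-\zeta)\ge N^{-1}|X|^2-N|X||Y|+\Lambda|Y|^2.
$$
For a large fixed $\Lambda$, the field $\hat\vb$ therefore satisfies the hypothesis of Lemma \ref{lemTwo}. Moreover, $|\vb(x_1,Dw)-\hat\vb(x_1,Dw)|^2\le N|Dw|^s$, because the left-hand side is bounded and vanishes where $|Dw|\le\rho$.

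Let $v$ solve $v_t=\Div\hat\vb(x_1,Dv)$ in $Q_{1/2}$ with $v=w$ on the parabolic boundary. The energy estimate gives $\int_{Q_{1/2}}|Dw-Dv|^2\le NE^{s/2}$. Hence the squared $L_2$ distance between $V-c$ and $(\hat b^1(x_1,Dv),D_{x'}v)$ is also at most $NE^{s/2}$. By Lemma \ref{lemTwo}, for $r\le1/16$,
$$
\big(|V-(V)_{Q_r}|^2\big)_{Q_r}\le N\big(r^{2\alpha}+r^{-d-2}E^{s/2-1}\big)E.
$$
We fix $r$ and then $\eps_1$ so that the right-hand side is at most $E/4$ when $E\le\eps_1$. Note that $|(V)_{Q_r}-c|\le NE^{1/2}$.

Now we iterate, using \eqref{scale} with $\lambda=1$. The vectors $c_0=c$ and $c_j=(V)_{Q_{r^j}}$ satisfy $|c_{j+1}-c_j|\le N2^{-j}E^{1/2}$. If $\eps_1$ is small, the condition $|c_j|\ge\theta/2$ is preserved. Since $c_j\to V(0)$, the lemma is proved.
\end{proof}

The next proposition is the main step of this section.

\begin{proposition}\label{propKey}
There is $\eps_0=\eps_0(d,p,\delta)>0$ with the following property. If $u$ is a regular solution in a neighborhood of $\overline Q_1$, $|Du|\le1$ in $Q_1$, and $\int_{Q_1}|Du|^p\le\eps_0$, then $|Du(0)|<1/2$.
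\end{proposition}

Its proof uses the one-dimensional case of \eqref{lip}, so we first show how \eqref{lip} follows from it.

\begin{lemma}\label{lemPick}
Proposition \ref{propKey} implies \eqref{lip} for regular solutions. The same implication holds within the class of regular solutions independent of $x'$.
\end{lemma}

\begin{proof}
Put $\beta=(d+2)/\kappa$ and $\varrho(t,x)=\min\{3/2-|x|,(t+9/4)^{1/2}\}$. Fix $T\in(-1,0)$, and let $z_0$ maximize $\varrho^\beta|Du|$ on $\overline Q_{3/2}\cap\{t\le T\}$. Set $\varrho_0=\varrho(z_0)$ and $\lambda=2|Du(z_0)|$. Since $\varrho\ge1/2$ on $Q_1$, it suffices to bound $\varrho_0^\beta\lambda$ by the right-hand side of \eqref{lip}. We may assume $\lambda\ge1$ and $\varrho_0>0$.

With $c=1-2^{-1/\beta}$ we have $\varrho\ge(1-c)\varrho_0$, and so $|Du|\le\lambda$, in $Q_{c\varrho_0}(z_0)$. Apply \eqref{scale} at $z_0$ with $r=c\varrho_0\min\{1,\lambda^{(p-2)/2}\}$. Then $|D\tilde u|\le1$ in $Q_1$ and $|D\tilde u(0)|=1/2$. By Proposition \ref{propKey},
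$$
\eps_0<\int_{Q_1}|D\tilde u|^p\le\lambda^{-2}r^{-d-2}\int_{Q_2}|Du|^p
=(c\varrho_0)^{-d-2}\lambda^{-\kappa}\int_{Q_2}|Du|^p.
$$
This is the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propKey}]
Suppose the assertion is false. Then there is a sequence of regular solutions, of possibly different equations with the same $\delta$, such that
$$
|Du|\le1\ \text{ in }Q_1,\qquad\int_{Q_1}|Du|^p\to0,\qquad|Du(0)|\ge1/2.
$$
We suppress the index. All limits below are taken along this sequence.

\emph{Step 1: the tangential derivatives.} For $i\ge2$ we have $(D_iu)_t=\Div(D_\xi\va\,DD_iu)$. Where $|D_iu|>\eta>0$, this equation is uniformly parabolic with constants depending on $\eta$. So $(\pm D_iu-\eta)_+$ are subsolutions of uniformly parabolic equations, and their suprema over $Q_{1/2}$ are at most $N(\eta)\|Du\|_{L_1(Q_1)}$. It follows that $\sup_{Q_{1/2}}|D_{x'}u|\to0$. By \eqref{T}, there is $\theta=\theta(d,p,\delta)>0$ such that eventually
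\begin{equation}\label{three}
|U(0)|\ge3\theta,\qquad\text{while}\quad(|U|)_{Q_1}\to0.
\end{equation}

\emph{Step 2: one-dimensional solutions.} Let $v(t,x_1)$ be a regular solution and $W=a^1(x_1,Dv)$. Since $v_t=D_1W$, we have
\begin{equation}\label{flux}
W_t=D_{\xi_1}a^1(x_1,Dv)\,D_{11}W.
\end{equation}
By \eqref{T}, this equation is uniformly parabolic on every set $\{\eta\le|W|\le K\}$. Suppose the solutions in our sequence are independent of $x'$. Then the Krylov--Safonov local maximum principle, applied to $(\pm U-\theta)_+$, contradicts \eqref{three}. Thus the proposition holds for regular solutions independent of $x'$. By Lemma \ref{lemPick}, so does \eqref{lip}.

\emph{Step 3: the choice of scale.} We return to the general case. By \eqref{three}, there is a largest $r_0\in(0,1/2)$ with $(|U|)_{Q_{r_0}}=2\theta$, and $r_0\to0$. Let $\rho\in(0,1)$ be a constant to be fixed in Step 5. We apply \eqref{scale} at the origin with $\lambda=1$ and $r=r_0/\rho$, and keep the notation. Now $|Du|\le1$ and $|D_{x'}u|\le\eta$ in $Q_R$, where $\eta\to0$ and $R\to\infty$, and
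\begin{equation}\label{stop}
|U(0)|\ge3\theta,\qquad(|U|)_{Q_\rho}=2\theta,\qquad(|U|)_{Q_r}\le2\theta\quad\text{for }\rho\le r\le1.
\end{equation}

\emph{Step 4: approximation by a one-dimensional solution.} Choose $L\to\infty$ with $L\eta\to0$ and $L/R\to0$. Put $S=(-4,0)\times(-2,2)$ and $\Sigma=S\times\{|x'|<2\}$. For $y\in\bR^{d-1}$ with $|y|\le L$, the translate $u^y=u(t,x_1,x'+y)$ solves the same equation, and $|u-u^y|\le L\eta$ in $Q_4$. We test the difference of the equations with $u-u^y$ times a fixed cutoff function. Since the gradients are bounded, this gives
\begin{equation}\label{transl}
\int_\Sigma|Du-Du^y|^{\max\{p,2\}}\le NL\eta\to0.
\end{equation}
Let $\zeta$ be a smooth probability density supported in $\{|y|\le L\}$ with $\int|D\zeta|\le N/L$, and write $\bar f(t,x_1)=\int f(t,x_1,y)\zeta(y)\,dy$. On $\Sigma$, the function $\bar f$ differs from $\int f^y\zeta(y)\,dy$ by at most $NL^{-1}\sup|f|$. So \eqref{transl} and the uniform continuity of $\va$ in $\xi$ show that $Du-D\bar u\to0$ and $U-\bar U\to0$ in $L_1(\Sigma)$. Hence the bounded functions $G=\bar U-a^1(x_1,D\bar u)$ tend to zero in $L_{p'}(S)$.

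Averaging \eqref{lam}, we find
$$
\bar u_t=D_1\big(a^1(x_1,D\bar u)+G\big)+f,\qquad|f|\le N/L.
$$
Lemma \ref{lemComp} on $S$ provides a regular solution $v(t,x_1)$ with $D\bar u-Dv\to0$ in $L_p(S)$. Let $W$ be its flux. By Step 2, there is $K=K(d,p,\delta)$, independent of $\rho$, such that
\begin{equation}\label{UW}
|W|\le K\ \text{ in }Q_1,\qquad\|U-W\|_{L_1(Q_1)}\to0.
\end{equation}

\emph{Step 5: conclusion.} Fix a small $\eps>0$. By \eqref{flux}, the functions $Z=\max\{\pm W,\theta\}$ are subsolutions of uniformly parabolic equations in non-divergence form. The weak Harnack inequality gives $\sigma,\tau\in(0,1)$, depending only on $d,p,\delta,\eps$, such that for $r\le1$ and $M\le K$,
\begin{equation}\label{growth}
Z\le M\text{ in }Q_r,\quad(M-Z)_{Q_r}\ge\eps\quad\Longrightarrow\quad Z\le M-\sigma\text{ in }Q_{\tau r}.
\end{equation}
Take an integer $J>K/\sigma$ and let $\rho=\tau^J$. Put $M_j=\sup_{Q_{\tau^j}}|W|$. By \eqref{stop} and \eqref{UW}, eventually $K\ge M_0\ge\dots\ge M_J\ge3\theta/2$. So $M_{j+1}>M_j-\sigma$ for some $j<J$.

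Choose the sign for which $\sup_{Q_{\tau^{j+1}}}(\pm W)=M_{j+1}$, and write $Q=Q_{\tau^j}$. By \eqref{growth}, $(M_j-Z)_Q<\eps$. In $Q$ we have $0\le M_j\mp W\le(4K/\theta)(M_j-Z)$. Therefore the vector $c=\pm M_je_1$ eventually satisfies
$$
(|V-c|)_Q\le N\eps,\qquad(|V-c|^2)_Q\le N\eps.
$$
By \eqref{stop}, $\theta\le|c|\le2\theta+N\eps$. Lemma \ref{lemFlat}, applied on $Q$, gives $|U(0)|\le2\theta+N\eps^{1/2}$. For small $\eps=\eps(d,p,\delta)$ this contradicts \eqref{stop}. The proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLip}]
Mollify $\va$ in $(x_1,\xi)$ at the scale $1/k$ and subtract the value at $\xi=0$. The resulting fields $\va_k$ are regular. They satisfy \eqref{struct} with $\max\{\mu,1/k\}$ in place of $\mu$ and a constant $\delta'(d,p,\delta)$ in place of $\delta$. Also $\va_k(x_1,Du)\to\va(x_1,Du)$ in $L_{p'}(Q_2)$ by dominated convergence. By Lemma \ref{lemComp}, there are regular solutions $u_k$ with $Du_k\to Du$ in $L_p(Q_2)$. They satisfy \eqref{lip} by Proposition \ref{propKey} and Lemma \ref{lemPick}, and we pass to the limit.
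\end{proof}

\section{Proof of Theorem \ref{thmCZ}}\label{secCZ}

We combine Theorem \ref{thmLip} with the covering argument of \cite{AcMi}. We also use the theorem of Kinnunen and Lewis \cite{KL} in the following form (see also \cite{AcMi}). There is $s=s(d,p,\delta)>p$ such that every solution of $v_t=\Div\va(t,x,Dv)$ in $C_\nu$ with $\|Dv\|_{L_p(C_\nu)}\le M$ satisfies $\|Dv\|_{L_s(C_{\nu/2})}\le N(d,p,\delta,\nu,M)$.

\begin{lemma}\label{lemApprox}
Let $\nu=20\delta^{-2}$. There is $A=A(d,p,\delta)\ge1$ such that for every $\eps>0$ there is $\gamma=\gamma(d,p,\delta,\eps)\in(0,1)$ with the following property. Let Assumption \ref{assump} $(\gamma)$ hold, let $u$ solve \eqref{par} in $C_2$, and put $H=|Du|^p+\gamma^{-1}|F|^p$. If $\lambda\ge1$,
$$
C^\lambda_{\nu r}(z)\subset C_{\gamma R_0}(z)\cap C_2,\qquad\text{and}\qquad(H)_{C^\lambda_{\nu r}(z)}\le\lambda^p,
$$
then $(|Du|^p1_{|Du|>A\lambda})_{C^\lambda_{5r}(z)}\le\eps\lambda^p$.
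\end{lemma}

\begin{proof}
Let $z=(t_0,x_0)$, and take $\bar\va$ and $\psi$ corresponding to $C^\lambda_{\nu r}(z)$. We apply \eqref{scale}, replace $\psi$ by $r^{-1}(\psi(x_0+rx)-\psi(x_0))$, and change $\bar\va$ accordingly. This reduces the problem to $\lambda=r=1$, $z=0$, and $\psi(0)=0$. The second derivatives of $\psi$ and $\phi=\psi^{-1}$ are now bounded by $\gamma/\delta$. Below, $o(1)$ denotes quantities which tend to zero with $\gamma$ at a rate depending only on $d,p,\delta$.

By Lemma \ref{lemComp}, there is a solution $v$ of $v_t=\Div\va(t,x,Dv)$ in $C_\nu$ with $\|Du-Dv\|_{L_p(C_\nu)}=o(1)$. Then $\|Dv\|_{L_s(C_{\nu/2})}\le N$. The function $\hat v(t,y)=v(t,\phi(y))$ satisfies $J\hat v_t=\Div_y(J\sigma)$ in $C_{10/\delta}$, where
$$
J=|\det D\phi|,\qquad\sigma=D\psi(x)\,\va(t,x,Dv),\qquad x=\phi(y).
$$
Put $P=D\psi(0)$ and $\hat\va(y_1,\xi)=P\bar\va(y_1,P^T\xi)$. This field satisfies \eqref{struct} with a constant depending only on $d,p,\delta$. We have
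$$
\hat v_t=\Div_y\big(\hat\va(y_1,D\hat v)+G\big)+f,\qquad G=\sigma-\hat\va(y_1,D\hat v),\quad f=\sigma\cdot D\log J.
$$
Since $Dv=(D\psi)^TD\hat v$ and $|D\psi-P|+|D\log J|\le N\gamma$, condition \eqref{struct} gives
$$
|G|+|f|\le N\big(\vartheta+\gamma^{\min\{1,p-1\}}\big)(1+|Dv|)^{p-1}.
$$
The function $\vartheta$ is bounded and has average at most $\gamma$ over $C_\nu$. By H\"older's inequality and the $L_s$ bound, $G$ and $f$ are $o(1)$ in $L_{p'}(C_{10/\delta})$.

Lemma \ref{lemComp} gives a solution $w$ of $w_t=\Div\hat\va(y_1,Dw)$ with $\|D\hat v-Dw\|_{L_p(C_{10/\delta})}=o(1)$. By Theorem \ref{thmLip}, $|Dw|\le N$ in $C_{5/\delta}$. Since $\psi(B_5)\subset B_{5/\delta}$, the field $\Xi=D_x[w(t,\psi(x))]$ satisfies $|\Xi|\le A/2$ in $C_5$ for some $A=A(d,p,\delta)\geq1$, and $\|Du-\Xi\|_{L_p(C_5)}=o(1)$. It remains to note that $|Du|1_{|Du|>A}\le2|Du-\Xi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCZ}]
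Let $\eps>0$ be a constant to be chosen below, and take $\gamma$ and $H$ from Lemma \ref{lemApprox}. For $1\le s_1<s_2\le2$ and $\lambda\ge1$ put
$$
\rho=\gamma R_0(s_2-s_1),\qquad r_\lambda=\rho\min\{1,\lambda^{(p-2)/2}\}.
$$
For $z\in C_{s_1}$ we have $C^\lambda_{r_\lambda}(z)\subset C_\rho(z)\subset C_{s_2}$. If $r_\lambda/\nu\le r\le r_\lambda$, then
$$
(H)_{C^\lambda_r(z)}\le N_1\lambda^{p-\kappa}\rho^{-d-2}\|H\|_{L_1(C_2)}<\lambda^p,
$$
provided that $\lambda\ge\lambda_0:=(1+N_1\rho^{-d-2}\|H\|_{L_1(C_2)})^{1/\kappa}$.

Fix such a $\lambda$. For almost every $z\in C_{s_1}$ with $|Du(z)|>A\lambda$ there is a largest $r\le r_\lambda$ with $(H)_{C^\lambda_r(z)}=\lambda^p$. It satisfies $\nu r<r_\lambda$, so Lemma \ref{lemApprox} applies. For fixed $\lambda$ the cylinders $C^\lambda_r(z)$ are the balls of a metric. Vitali's lemma therefore gives disjoint cylinders $C^i=C^\lambda_{r_i}(z_i)$ of this kind such that the cylinders $C^\lambda_{5r_i}(z_i)$ cover almost all these points. Since $\lambda^p|C^i|\le2\int_{C^i}H1_{H>\lambda^p/2}$, we obtain
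\begin{align*}
\int_{C_{s_1}}|Du|^p1_{|Du|>A\lambda}&\le N\eps\int_{C_{s_2}}H1_{H>\lambda^p/2}\\
&\le N\eps\int_{C_{s_2}}\Big(|Du|^p1_{|Du|^p>\lambda^p/4}+\gamma^{-1}|F|^p1_{|F|^p>\gamma\lambda^p/4}\Big).
\end{align*}
Multiply by $\lambda^{q-p-1}$ and integrate over $\lambda_0<\lambda<k/A$. For the bounded function $\Phi(s)=\int_{C_s}|Du|^p\min\{|Du|,k\}^{q-p}$ this gives
$$
\Phi(s_1)\le N_2\eps\,\Phi(s_2)+(A\lambda_0)^{q-p}\int_{C_2}|Du|^p+N_2\gamma^{-q/p}\int_{C_2}|F|^q,
$$
where $N_2=N_2(d,p,q,\delta)\geq1$. Choose $\eps=1/(2N_2)$, which fixes $\gamma$. Since $\lambda_0$ grows like a power of $(s_2-s_1)^{-1}$, the standard iteration lemma removes the term $\Phi(s_2)/2$. Letting $k\to\infty$ proves the theorem.
\end{proof}

\section{Elliptic systems and proof of Theorem \ref{thmSys}}\label{secSys}

Let $n=d-1\ge3$ and write $y=x'$. Let $\cG\subset O(n)$ be a compact group acting transitively on $S^{n-1}$, with Haar probability measure $dR$ and a representation $\rho:\cG\to O(m)$. Let $\vY:S^{n-1}\to\bR^m$ be a nonzero map whose components are spherical harmonics of one degree $k\ge1$. We assume that
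\begin{equation}\label{equi}
\begin{gathered}
\vY(R\omega)=\rho(R)\vY(\omega)\quad\text{for all }R\in\cG,\\
\text{and every map with this property is a multiple of }\vY.
\end{gathered}
\end{equation}
Set $\vu_\beta(y)=|y|^\beta\vY(y/|y|)$. By transitivity, $D\vu_\beta\ne0$ for $y\neq0$. For nonnegative matrices $g,h$ of sizes $n,m$ define
$$
e(\beta)=\big(\cW_{g,h}(D\vu_\beta)\big)_{S^{n-1}},\qquad
\Theta_{g,h}(\beta)=(n+p(\beta-1))\,e'(\beta)-p\,e(\beta).
$$
The function $e$ is convex and of class $C^1$, and $\Theta$ is continuous in $(g,h,\beta)$. For $\beta>1-n/p$, the energy of $\vu_\beta$ in the unit ball is proportional to $e(\beta)/(n+p(\beta-1))$, and $\Theta$ has the sign of its derivative in $\beta$. Finally, put $g_R=RgR^T$ and $h_R=\rho(R)h\rho(R)^T$.

\begin{lemma}\label{lemRad}
Let $1-n/p<\beta<1$, and suppose that $\Theta_{g_0,h_0}(\beta)>0$ for some $g_0,h_0\ge0$. Then there is a positive definite pair $(g,h)$ on the segment joining $(g_0,h_0)$ to $(I,I)$ such that
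$$
\bar\sigma(y):=\int_\cG\vA_{g_R,h_R}(D\vu_\beta(y))\,dR
$$
satisfies $\Div\bar\sigma=0$ in $\bR^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
For the pair $(I,I)$, the function $e$ is a positive multiple of $(\beta^2+k(k+n-2))^{p/2}$. So $\Theta_{I,I}(\beta)$ has the sign of
$$
\beta(n+p(\beta-1))-\beta^2-k(k+n-2).
$$
This is clearly negative for $\beta\le0$. For $0<\beta<1$ the first two terms add up to $\beta(n-1+(p-1)(\beta-1))<n-1$, so it is negative again. Hence $\Theta_{g,h}(\beta)=0$ at an interior point $(g,h)$ of the segment.

Let $\bar\cW=\int_\cG\cW_{g_R,h_R}\,dR$ and $r=|y|$. For $\vu=f(r)\vY(y/r)$ we have $\cW_{g_R,h_R}(D\vu(y))=\cW_{g,h}(D\vu(R^Ty))$. Therefore $\bar\cW(D\vu)=E(f',f/r)$, where $E$ is homogeneous of degree $p$ and $E(\cdot,1)=e$. Let $E_1,E_2$ be its partial derivatives at $(\beta,1)$. For $\varphi\in C_0^\infty(0,\infty)$, the first variation of $\int\bar\cW$ at $\vu_\beta$ in the direction $\varphi(r)\vY$ is
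$$
-|S^{n-1}|\big[(n-1+(\beta-1)(p-1))E_1-E_2\big]\int_0^\infty\varphi\,r^{n-2+(\beta-1)(p-1)}\,dr.
$$
By Euler's identity $\beta E_1+E_2=pe(\beta)$, the bracket equals $\Theta_{g,h}(\beta)=0$. On the other hand, $\Div\bar\sigma$ is smooth and equivariant, so by \eqref{equi} it has the form $c(r)\vY$. Thus $c=0$.
\end{proof}

Next we turn the average over $\cG$ into a laminate.

\begin{proposition}\label{propLam}
Let $q>p$ and $\beta=1-n/q$. If $\Theta_{g_0,h_0}(\beta)>0$ for some $g_0,h_0\ge0$, then assertions (a) and (b) of Theorem \ref{thmSys} hold, and $\vv_\eps\to\vu_\beta$. If $h_0=I$, one can take $h\equiv I$.
\end{proposition}

\begin{proof}
Take $g,h,\bar\sigma$ from Lemma \ref{lemRad}. The field $\bar\sigma$ is homogeneous of degree $-b$, where $b=n(p-1)/q$. By \eqref{equi}, $\bar\sigma(\omega)\omega=c\vY(\omega)$ on the sphere for some constant $c$. For $\ell>0$ set
$$
\bar\sigma_\ell=\bar\sigma\quad\text{for }|y|\ge\ell,\qquad
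\bar\sigma_\ell=ck^{-1}\ell^{1-k-b}D\vu_k\quad\text{for }|y|<\ell.
$$
The map $\vu_k$ is harmonic, and the normal components agree on $|y|=\ell$. So $\Div\bar\sigma_\ell=0$ in $\bR^n$.

Let $R:(0,1)\to\cG$ be a measurable map which carries Lebesgue measure to $dR$. Suppose that $(-1,1)$ is covered, up to a null set, by disjoint intervals. On each such interval $\mathcal I=(s,s+\ell)$ put $R_{x_1}=R((x_1-s)/\ell)$ and
$$
g(x_1)=\operatorname{diag}(1,g_{R_{x_1}}),\qquad h(x_1)=h_{R_{x_1}}.
$$
Let $\eta(x_1)$ be a $1$-Lipschitz function with $\ell/N\le\eta\le\ell$ on each $\mathcal I$. Let $\chi$ be a smooth function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
$$
\vu(x)=\chi(|y|/\eta(x_1))\,\vu_\beta(y).
$$
On $\mathcal I\times\bR^n$ we have $|D\vu|\le N(\ell+|y|)^{-n/q}$. In particular $\vu\in W^1_p(B_1)$.

Put $\sigma(x_1,y)=\vA_{g_{R_{x_1}},h_{R_{x_1}}}(D\vu_\beta(y))$. Its average over $x_1\in\mathcal I$ is $\bar\sigma(y)$. On $\mathcal I\times\bR^n$ define the $m\times d$ matrix field $Z=(Z^1,Z')$ by
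$$
Z'=\bar\sigma_\ell+\chi(|y|/\ell)(\sigma-\bar\sigma),\qquad
Z^1=-\int_s^{x_1}\Div_y\big[\chi(|y|/\ell)(\sigma-\bar\sigma)\big](\tau,y)\,d\tau.
$$
It is divergence free, and $Z^1$ vanishes at both ends of $\mathcal I$. Also $|Z|\le N|y|^{-b}$, which is locally integrable. Summing over the intervals, we get $\Div Z=0$ in $B_1$. So $\vu$ solves \eqref{sys}, where $F$ is defined by
$$
|F|^{p-2}F=\vA_{g(x_1),h(x_1)}(D\vu)-Z.
$$
For $|y|\ge2\ell$ the right-hand side equals $(-Z^1,0)$. For $|y|\le2\ell$ all its terms are bounded by $N\ell^{-b}$. Hence
\begin{equation}\label{F}
|F|^{p-1}\le N\ell(\ell+|y|)^{-1-b}\quad\text{on }\mathcal I\times\bR^n.
\end{equation}
Since $bq/(p-1)=n$, this gives $\int_{\bR^n}|F|^q\,dy\le N$ for almost every $x_1$, with $N$ independent of $\ell$. Thus $F\in L_q(B_1)$.

To prove (a), let $\ell_j=1/(j\log^2j)$ and $s_j=\sum_{i\ge j}\ell_i$ for $j\ge2$. Use the intervals $\pm(s_{j+1},s_j)$ and the piecewise linear function $\eta$ with $\eta(\pm s_j)=\ell_j$. For $x_1\in(s_{j+1},s_j)$ and large $j$ we have
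$$
\int_{|y|<r/2}|D\vu|^q\,dy\ge N^{-1}\log\frac r{4\ell_j}.
$$
As $\sum\ell_j\log(1/\ell_j)=\infty$, it follows that $D\vu\notin L_q(B_r)$.

To prove (b), use the intervals $(j\eps,(j+1)\eps)$ and $\eta\equiv\eps$. The coefficients are then rescalings of fixed $1$-periodic functions. By \eqref{F} and dominated convergence, $\vu\to\vu_\beta$ in $W^1_p(B_1)$ and $F\to0$ in $L_p(B_1)$ as $\eps\to0$. Let $\vv_\eps$ solve the homogeneous system in $B_1$ with the boundary values of $\vu$. The operator is monotone in the sense of \eqref{struct}, so the proof of Lemma \ref{lemComp} shows that $\vv_\eps-\vu\to0$ in $W^1_p(B_1)$. Since $D\vu_\beta\notin L_q(B_{1/2})$, assertion (b) follows from Fatou's lemma.
\end{proof}

It remains to find pairs with $\Theta>0$. We first take $\cG=O(n)$ and let the components of $\vY$ be an orthonormal basis of all spherical harmonics of degree $k$. Then \eqref{equi} holds by the uniqueness of zonal harmonics. The next lemma is the only place where we use $p\ne2$.

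\begin{lemma}\label{lemGauss}
Let $p\ne2$ and $q>p$. There are $n>\max\{q,3\}$, $k\ge1$, and $g_0,h_0\ge0$ such that $\Theta_{g_0,h_0}(1-n/q)>0$.
\end{lemma}

\begin{proof}
Every complex-valued spherical harmonic of degree $k$ has the form $Y=(\xi+i\zeta)\cdot\vY$ with $\xi,\zeta\in\bR^m$. For $g_0=e_1\otimes e_1$ and $h_0=\xi\otimes\xi+\zeta\otimes\zeta$ we have
$$
e(\beta)=\big(\big|D_1[|y|^\beta Y(y/|y|)]\big|^p\big)_{S^{n-1}}.
$$
Consider all functions $f(s)=c\,e(1+ns)$ obtained in this way, with $c>0$, $n>\max\{q,3\}$, and $k\ge1$. They satisfy
$$
c\,\Theta_{g_0,h_0}(1+ns)=(1+ps)f'(s)-pf(s).
$$
Let $\cE$ be the closure of this set under locally uniform convergence, which for convex functions is the same as pointwise convergence. We claim that
\begin{equation}\label{claim}
f_*(s):=|1+ps|^p\in\cE.
\end{equation}
This proves the lemma. Indeed, derivatives of convex $C^1$ functions converge together with the functions, and at $s=-1/q$ we have $(1+ps)f_*'-pf_*=p(p-1)(1-p/q)^p>0$.

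\emph{Step 1.} Let $z$ be a standard Gaussian vector in $\bR^4$. Let $H^0$ be a complex homogeneous polynomial of degree $k$ on $\bR^4$, and put $H=e^{-\Delta/2}H^0$. We show that
\begin{equation}\label{herm}
\bE|D_1H(z)+sz_1H(z)|^p\in\cE.
\end{equation}
Regard $H^0$ as a polynomial on $\bR^n$, and let $Y$ be its harmonic part:
$$
Y(y)=\sum_{j\le k/2}\frac{(-1)^j|y|^{2j}\Delta^jH^0(y)}{2^jj!\prod_{i=1}^j(n+2k-2-2i)}.
$$
On the sphere, $n^{k/2}Y(\omega)=H_n(z)$ with $z=\sqrt n(\omega_1,\dots,\omega_4)$. Here $H_n$ are polynomials of degree at most $k$ whose coefficients tend to those of $H$. For $\beta=1+ns$ and $|y|=1$,
$$
n^{(k-1)/2}D_1[|y|^\beta Y(y/|y|)]=D_1H_n+sz_1H_n+n^{-1}z_1(H_n-z\cdot DH_n).
$$
As $n\to\infty$, the law of $z$ tends to the Gaussian law and all its moments remain bounded. This proves \eqref{herm}.

\emph{Step 2.} Let $\lambda>0$ and $\tau\ge0$. For $\zeta\in\mathbb C$ put
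$$
\Phi(\zeta,z)=\exp\Big(\zeta\lambda(z_1+i\tau z_2)-\tfrac12\zeta^2\lambda^2(1-\tau^2)\Big)=\sum_{j\ge0}\Phi_j(z)\zeta^j.
$$
Then $\Phi_j=e^{-\Delta/2}[\lambda^j(z_1+i\tau z_2)^j/j!]$. The powers of $w=z_3+iz_4$ are harmonic. So, for $k>J$, \eqref{herm} applies to
$$
H=w^k\sum_{j\le J}\Phi_j(z)\zeta^j,\qquad\zeta=\frac{\sqrt{pk}}w.
$$
We divide by $\bE|w|^{pk}$ and absorb the factor $|w|^{pk}$ into the law of $w$. Under the new law, $\arg w$ is uniform and $|w|^2$ is chi-square with $pk+2$ degrees of freedom. Hence, as $k\to\infty$, $\zeta$ converges in law to a uniform point of the unit circle, and each fixed moment of $|\zeta|$ remains bounded. Next we let $J\to\infty$. This is justified by Cauchy's estimate $|\Phi_j|+|D_1\Phi_j|\le N2^{-j}e^{N|z|}$, where $N=N(\lambda,\tau)$. Since $D_1\Phi=\zeta\lambda\Phi$, we obtain
\begin{equation}\label{coh}
\int_0^{2\pi}\bE\Big[|\lambda e^{i\alpha}+sz_1|^p\,|\Phi(e^{i\alpha},z)|^p\Big]\,d\alpha\in\cE.
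\end{equation}

\emph{Step 3.} For fixed $\alpha$, the Gaussian measure weighted by $|\Phi(e^{i\alpha},z)|^p$ is a multiple of a shifted Gaussian measure, under which $z_1$ has mean $p\lambda\cos\alpha$ and variance one. Its total mass is
\begin{multline*}
\exp\Big(\tfrac12p^2\lambda^2(\cos^2\alpha+\tau^2\sin^2\alpha)-\tfrac12p\lambda^2(1-\tau^2)\cos2\alpha\Big)\\
=c(p,\lambda,\tau)\exp\Big(\tfrac12p\lambda^2(p-2)(1-\tau^2)\cos^2\alpha\Big).
\end{multline*}
Take $\tau=0$ if $p>2$ and $\tau=2$ if $p<2$. As $\lambda\to\infty$, these weights concentrate where $e^{i\alpha}=\pm1$. So the function in \eqref{coh}, divided by $\lambda^p$ and by the integral of the weights, tends to $|1+ps|^p$. This proves \eqref{claim} and the lemma.
\end{proof}

For $h_0=I$ we use the quaternionic Hopf map. Let $\cG=Sp(2)$ act on $\bR^8=\bH^2$ by left multiplication, and on the space $\bR^5$ of trace-free Hermitian $2\times2$ matrices by conjugation. Let $\vY(\omega)=2\omega\omega^*-I$, that is,
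\begin{equation}\label{hopf}
\vY(\omega)=(|\omega_1|^2-|\omega_2|^2,\ 2\omega_1\bar\omega_2)\in\bR\times\bH.
\end{equation}
Its components are harmonic of degree two. The only matrices fixed by the stabilizer of $(1,0)$ are the diagonal ones, so \eqref{equi} holds. Let $\Pi$ be the orthogonal projection of $\bH^2$ onto the plane $\bR^2$ of vectors with real entries.

\begin{lemma}\label{lemHopf}
If $p\ge64$, then $\Theta_{\Pi,I}(1)>0$ for the map \eqref{hopf}.
\end{lemma}

\begin{proof}
For $\omega\in S^7$ and $\xi\in\bH^2$ we have
$$
|D\vu_\beta(\omega)\xi|^2=\beta^2(\operatorname{Re}\omega^*\xi)^2+4(|\xi|^2-|\omega^*\xi|^2).
$$
This is immediate at $\omega=(1,0)$, and it follows elsewhere by equivariance. Summing over $\xi=(1,0)$ and $\xi=(0,1)$, we get
$$
|D\vu_\beta(\omega)\Pi|^2=4+\beta^2t,\qquad t=|\Pi\omega|^2.
$$
Under the uniform measure on $S^7$, $t$ has density $3(1-t)^2$ on $(0,1)$. With $a=p/2-1$ and $P(t)=(7t-4)(1-t)^2$, it follows that
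$$
\Theta_{\Pi,I}(1)=8e'(1)-pe(1)=3p\int_0^1(4+t)^aP(t)\,dt.
$$
A primitive of the integrand is
$$
\sum_{j=0}^3\frac{(-1)^jP^{(j)}(t)(4+t)^{a+j+1}}{(a+1)\cdots(a+j+1)}.
$$
At $t=0$ the numbers $(-1)^jP^{(j)}$ are $-4,-15,-36,-42$, so the primitive is negative. At $t=1$ they are $0,0,6,-42$. There the primitive has the sign of $6(a+4)-210$, which is nonnegative for $a\ge31$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSys}]
Part (i) follows from Lemma \ref{lemGauss} and Proposition \ref{propLam}. Since $n>q$, we have $\beta<0$, so the limit $\vu_\beta$ of $\vv_\eps$ is unbounded in $B_{1/2}$. For part (ii), Lemma \ref{lemHopf} and continuity give $\Theta_{\Pi,I}(1-8/q)>0$ for all large $q$, and Proposition \ref{propLam} applies.
\end{proof}

\section{Plate-reinforced materials}\label{secApp}

Linear systems with periodic or stationary ergodic coefficients satisfy Lipschitz estimates on large scales; see Avellaneda and Lin \cite{AL} and Gloria, Neukamm, and Otto \cite{GNO}. Armstrong and Smart \cite{AS} proved such estimates for scalar uniformly convex functionals. As an application of Lemma \ref{lemHopf}, we show that they fail for the $p$-Laplace system in a random mixture of two isotropic materials.

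\begin{theorem}\label{thmHom}
Let $p\ge64$, and let $\vY:S^7\to\bR^5$ be the map \eqref{hopf}. There are $\beta\in(0,1)$ and a stationary ergodic random function $a$ on $\bR^8$, taking two positive values, with the following property. Almost surely, the solutions of
$$
\Div\big(a(x/\eps)|D\vv_\eps|^{p-2}D\vv_\eps\big)=0\quad\text{in }B_1,\qquad\vv_\eps=\vY\quad\text{on }\partial B_1,
$$
converge weakly in $W^1_p(B_1)$ to $|x|^\beta\vY(x/|x|)$ as $\eps\to0$. In particular, for some $c>0$,
$$
\liminf_{\eps\to0}(|D\vv_\eps|^p)_{B_r}\ge c\,r^{-p(1-\beta)},\qquad0<r<1.
$$
\end{theorem}

\begin{proof}
Consider a stationary Poisson process of affine $2$-planes in $\bR^8$ with directions $R\bR^2$, where $R$ is Haar distributed in $\cG=Sp(2)$. We choose the intensity so that the mean number of planes meeting $B_1$ is a small number $\theta$. The process is invariant under $\cG$. It is mixing, because the mean number of planes meeting both $B_r$ and $B_r(x)$ tends to zero as $|x|\to\infty$. Let $a=\theta^{-2}$ within distance one of the planes, and $a=1$ elsewhere.

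We use the stochastic homogenization theorem for convex functionals (see \cite[Chapter 15]{JKO}, and \cite{DG} for vector-valued maps). Almost surely, every weak limit point of the bounded family $\vv_\eps$ minimizes $\int_{B_1}\bar\cW(D\vu)$ with boundary values $\vY$, where
$$
\bar\cW(P)=\inf_\Phi\bE\big[a|P+\Phi|^p\big].
$$
The infimum is over stationary curl-free matrix fields $\Phi\in L_p$ with mean zero. Being a quotient norm of a uniformly convex space, $\bar\cW^{1/p}$ is a strictly convex norm. Also $\bar\cW(\rho(R)PR^T)=\bar\cW(P)$. We claim that
\begin{equation}\label{dilute}
\theta\bar\cW(P)\to\cW_0(P):=\int_\cG|PR\Pi R^T|^p\,dR\qquad\text{as }\theta\to0.
\end{equation}

Let $|P|=1$. Denote by $\Pi_i$ the projection onto the direction of the $i$th plane, and by $\pi_i(x)$ the normal displacement of $x$ from this plane. Take a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put
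$$
\Phi=-\sum_iD\big(\chi(|\pi_i|)P\pi_i\big),\qquad
\sigma=\sum_i1_{|\pi_i|<1}|P\Pi_i|^{p-2}P\Pi_i.
$$
The field $\Phi$ is admissible. The field $\sigma$ is stationary and divergence free, and $\bE\sigma:P=\theta\cW_0(P)$. The number of planes within distance two of a given point is Poisson with mean $2^6\theta$. So the event that there are at least two of them contributes $O(\theta^2)$ to every moment of $P+\Phi$ and $\sigma$. If there is only one, and $|\pi_i|<1$, then $P+\Phi=P\Pi_i$. Hence
$$
\bar\cW(P)\le N+\theta^{-2}\big(\theta\cW_0(P)+N\theta^2\big).
$$
On the other hand, $\sigma$ is orthogonal to all admissible fields and vanishes where $a=1$. By H\"older's inequality,
$$
\theta\cW_0(P)\le\big(\theta^2\bar\cW(P)\big)^{1/p}\big(\theta\cW_0(P)+N\theta^2\big)^{1/p'}.
$$
These two bounds prove \eqref{dilute}.

The minimizer $\vu$ is unique, and it is continuous since $p>8$. By symmetry and \eqref{equi}, $\vu=f(|x|)\vY(x/|x|)$ with $f(1)=1$. For $0<s<1$, both $\vu(s\,\cdot)$ and $f(s)\vu$ are minimizers, and they have the same boundary values. Thus $f(sr)=f(s)f(r)$, and $f(r)=r^\beta$. The exponent $\beta$ minimizes
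$$
J(\beta)=\frac{\big(\bar\cW(D\vu_\beta)\big)_{S^7}}{8+p(\beta-1)},\qquad\beta>1-8/p.
$$
By Lemma \ref{lemHopf}, the same quotient formed with $\cW_0$ has a positive derivative at $\beta=1$. So \eqref{dilute} shows that, for small $\theta$, there is $\beta_0<1$ with $J(\beta_0)<J(1)$. The sublevel sets of $J$ are intervals, since its numerator is convex and its denominator is affine. Therefore $\beta<1$. The last assertion follows from weak lower semicontinuity.
\end{proof}

\end{document}
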